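# A short proof of the transfer theorem for Cluster Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firbas and Sorge proved that running times for 3-SAT transfer to Cluster Editing parameterized by the number of edits. We give a short, self-contained proof. It uses one branching rule: guess the whole cluster of a vertex of maximum degree and delete it. It needs neither weighted graphs nor a sparsification lemma. The proof also lowers the overhead in formula size from $2^{O(r^2\log r)}$ to $O(r^6)$, where $r$ is the trade-off parameter of the theorem.

## 1. Introduction

Cluster Editing asks whether at most $k$ edge additions and deletions turn a given $n$-vertex graph into a disjoint union of cliques. All algorithms in this paper are deterministic, and logarithms are binary. For a nondecreasing function $T\ge 1$, we say that *3-SAT can be decided in time $T(m)$* if some algorithm decides every formula with $m$ clauses, each having at most three literals, in time at most $T(m)$.

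### Previous results

Cao and Chen [5] conjectured that Cluster Editing can be solved in time $2^{o(k)}n^{O(1)}$. After subexponential algorithms for 3-SAT were announced [1, 11], two papers independently derived the conjecture from them.

**Firbas and Sorge** [7] proved the following transfer theorem, which is their main result. There are integers $c_r=2^{O(r^2\log r)}$ such that, if 3-SAT can be decided in time $T(m)$, then for $2\le r\le k^{1/3}$ Cluster Editing can be decided in time
$$2^{O((k\log r)/r)}\cdot T(c_rk)\cdot n^{O(1)}.$$
Here $r$ is part of the input, and the hidden constants depend on neither $r$ nor $T$. With the bound $T(m)=2^{O(m/\sqrt{\log m})}$ of [1], they obtain time $2^{O(k(\log\log\log k)^{3/2}/\sqrt{\log\log k})}n^{O(1)}$.

Their proof passes to weighted instances and maintains a parity invariant through two branching rules, which are analysed by coupled recurrences. It then proves a sparse/dense dichotomy, solves the dense parts by a separate algorithm, and encodes the sparse parts after a further round of guessing.

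**Kundu, Panolan, Saurabh, Xue and Zehavi** [10, Theorem 1.2] obtain time $2^{O(k(\log\log k)^{1/9}/(\log k)^{1/18})}n^{O(1)}$. They assume that fixed-width SAT on $N$ variables can be decided in time $2^{O(N\log\log N/\sqrt{\log N})}$, up to a polynomial factor.

They show that a minimum edit set is a minimal hitting set of the induced three-vertex paths. They then apply a solution-preserving sparsification theorem for 3-Hitting Set. The application is short, but the sparsification theorem needs a separate proof of several pages [10, Theorem 6.1 and Appendix B]. Their result measures formulas by variables, whereas the transfer theorem measures them by clauses.

### What is new

We give an elementary proof of the following statement.

**Theorem 1.** *There is an absolute integer constant $c$ with the following property. Suppose that 3-SAT can be decided in time $T(m)$. Then there is an algorithm that, given an $n$-vertex graph $G$ and integers $2\le r\le k$, decides the Cluster Editing instance $(G,k)$ in time*
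$$2^{O((k\log r)/r)}\cdot T(c\,r^6k)\cdot n^{O(1)}.$$
*The hidden constants depend on neither $r$ nor $T$.*

Taking $c_r=c\,r^6$ gives the transfer theorem of [7] in full. The overhead is now polynomial in $r$, and this improves both running times above.

**Corollary 2.** *If 3-SAT can be decided in time $2^{O(m\log\log m/\sqrt{\log m})}$, then Cluster Editing can be solved in time $2^{O(k\log\log k/(\log k)^{1/14})}\,n^{O(1)}$.*

The hypothesis follows from the bound of [1], and also from the assumption of [10].

The new step is to branch on the whole cluster of a vertex of maximum degree $\Delta$, measuring progress by $n+2k$. Deleting this cluster lowers the measure by some $t>\Delta$, and only $t^{O(\sqrt t)}$ possible clusters lower it by $t$ (Lemma 3). A single recurrence therefore reduces the problem to graphs of bounded degree, where the usual transitivity constraints have linear size (Lemma 4).

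The plan of branching down to bounded degree and then encoding is taken from [7]. Approximating a cluster by the neighbourhood of one of its members goes back to Bansal, Blum and Chawla [2]. Guessing the edits at a vertex that has few of them is a familiar device in subexponential algorithms; see, for example, [6]. The transitivity constraints are those of Grötschel and Wakabayashi [8].

The proof of Theorem 1 relies on no cited result. The three standard facts that it uses are proved in Section 2.

## 2. Notation and three standard facts

A *clustering* of $G$ is a partition of its vertices into *clusters*. Its *cost* is the number of non-edges inside clusters plus the number of edges between clusters. Let $\operatorname{opt}(G)$ be the minimum cost. The problem is to decide whether $\operatorname{opt}(G)\le k$.

We write $N[v]$ for the closed neighbourhood of $v$, and $B(v)$ for the set of vertices at distance at most two from $v$. If $G$ has maximum degree $\Delta$, then $|B(v)|\le\Delta^2+1$.

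For a nonempty vertex set $C$, let $\sigma(C)$ be the number of non-edges inside $C$ plus the number of edges leaving $C$. The cheapest clustering that has $C$ as a cluster costs
$$\sigma(C)+\operatorname{opt}(G-C).\tag{1}$$
Writing $\triangle$ for symmetric difference, we also have
$$\sum_{u\in C}\bigl|N[u]\mathbin\triangle C\bigr|\le 2\sigma(C),\tag{2}$$
because the sum counts each non-edge inside $C$ twice and each edge leaving $C$ once.

**Fact A** (clusters are local; see [3]). *In an optimal clustering, the cluster of each vertex $v$ is contained in $B(v)$.*

*Proof.* Let $C$ be this cluster and let $u\in C$. Making $u$ a singleton cannot lower the cost, so $u$ is adjacent to at least half of $C\setminus\{u\}$. Hence $|N[u]\cap C|>|C|/2$. The same holds for $v$, so $N[u]$ meets $N[v]$. ∎

**Fact B** (linear kernel; see [9, 5]). *In polynomial time one can either correctly reject $(G,k)$ or replace it by an equivalent instance $(G',k')$ with $0\le k'\le k$ and at most $4k'$ vertices.*

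*Proof.* We use a weak form of the reduction rules in [4, 5]. Call a nonempty set $C$ *cheap* if $2\sigma(C)<|C|$. By (2), a cheap set equals $N[u]$ for some $u$, so we can find one in polynomial time if one exists.

Let $C$ be cheap, and consider a clustering in which $C$ is not a cluster. It either separates at least $|C|-1$ pairs inside $C$, or joins at least $|C|$ pairs with exactly one end in $C$. It pays for all but at most $\sigma(C)$ of these pairs. So it pays at least $|C|-1-\sigma(C)\ge\sigma(C)$ for pairs meeting $C$, and at least $\operatorname{opt}(G-C)$ for the other pairs. By (1), the instance $(G,k)$ is therefore equivalent to $(G-C,\,k-\sigma(C))$.

Repeat this step until the resulting instance $(G',k')$ has no cheap set. An optimal clustering $\mathcal P$ of $G'$ then gives
$$|V(G')|\le\sum_{C\in\mathcal P}2\sigma(C)\le4\operatorname{opt}(G').$$
So we may reject if $|V(G')|>4k'$, which includes the case $k'<0$. ∎

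**Fact C** (counting; folklore). *Given $N$ literals and an integer $k\ge0$, one can construct in polynomial time a 3-CNF formula with $O(N)$ clauses and auxiliary variables that expresses "at most $k$ of these literals are true".*

*Proof.* If $k\ge N$, take the empty formula. Otherwise pad with zeros so that $N$ is a power of two, and add up the bits in a balanced binary tree of schoolbook adders. Level $i$ has $N/2^i$ adders with $O(i)$ gates each, so there are $O(N)$ gates in all. Comparing the sum with $k$ takes $O(1+\log N)$ more gates. Give each gate a variable and at most four clauses defining its value, and require the output to be true. ∎

## 3. Proof of Theorem 1

### 3.1 A vertex of maximum degree has few possible clusters

Define the *weight* of a nonempty vertex set $C$ as
$$w(C)=|C|+2\sigma(C).$$
Call $C$ a *candidate for $v$* if $v\in C\subseteq B(v)$.

**Lemma 3.** *Let $v$ be a vertex of maximum degree $\Delta\ge4$. Every candidate for $v$ has weight greater than $\Delta$. For each integer $t>\Delta$, one can generate, in polynomial time per set, a list of at most $t^{3\sqrt t}$ sets that includes all candidates for $v$ of weight $t$.*

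*Proof.* Let $C$ be a candidate. Each vertex of $N[v]$ either lies in $C$ or is joined to $v$ by an edge leaving $C$. Hence $w(C)\ge\Delta+1$.

Put $B=B(v)$. List the sets $A\mathbin\triangle S$ for all choices of $A$ and $S$ such that

- $A=\emptyset$, or $A=N[u]\cap B$ for some $u\in B$; and
- $S\subseteq B$ and $|S|\le\sqrt t$.

Since $|B|+1\le\Delta^2+2\le t^2$ and $\sqrt t\ge 2$, the number of choices is at most
$$(|B|+1)^{1+\sqrt t}\le t^{2+2\sqrt t}\le t^{3\sqrt t}.$$

Now let $C$ be a candidate of weight $t$. If $|C|\le\sqrt t$, take $A=\emptyset$ and $S=C$. Otherwise, by (2), some $u\in C$ satisfies $|N[u]\mathbin\triangle C|\le t/|C|\le\sqrt t$. Take $A=N[u]\cap B$ and $S=(N[u]\mathbin\triangle C)\cap B$. In both cases $C=A\mathbin\triangle S$. ∎

### 3.2 Bounded degree gives a short formula

**Lemma 4.** *Given $k\ge0$ and an $n$-vertex graph $G$ with all degrees less than $D$, one can construct in time $n^{O(1)}$ a 3-CNF formula with $O(D^3n)$ clauses that is satisfiable if and only if $\operatorname{opt}(G)\le k$.*

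*Proof.* Introduce a variable $x_{uv}=x_{vu}$ for each pair of vertices at distance one or two. For every other pair of distinct vertices, let $x_{uv}$ be the constant *false*. The formula has two parts.

1. For all distinct $u,v,z$ with $u\in B(v)$ and $vz\in E(G)$, it has the clause $x_{uv}\wedge x_{vz}\to x_{uz}$.
2. Using Fact C, it states that at most $k$ of the following literals are true: $\neg x_{uv}$ for each edge $uv$, and $x_{uv}$ for each pair at distance two.

The first part has at most $D^3n$ clauses, and the second has $O(D^2n)$. Both have $O(n^3)$ clauses whatever $D$ is, so the construction takes time $n^{O(1)}$.

Suppose that $\operatorname{opt}(G)\le k$. Fix an optimal clustering, and make $x_{uv}$ true exactly when $u$ and $v$ share a cluster. By Fact A, this agrees with the constants. Part 1 holds by transitivity, and the number of true literals in part 2 is the cost of the clustering.

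Conversely, take a satisfying assignment. Keep the edges of $G$ whose variables are true, and let the clusters be the connected components of the resulting spanning subgraph. Applying part 1 along a path in this subgraph shows that $x_{uz}$ is true for any two vertices $u,z$ of the same cluster. Thus every non-edge inside a cluster gives a true literal in part 2. So does every edge between clusters, since its variable is false. The clustering therefore costs at most $k$. ∎

### 3.3 The algorithm

If $k\ge n^2$, accept. Otherwise apply Fact B and, unless it rejects, run the following procedure on $(G',k')$. Degrees, candidates, $\sigma$ and $w$ always refer to the current graph $H$.

> **Solve$(H,\ell)$**, where $\ell\ge 0$.
>
> 1. If all degrees of $H$ are less than $r^2$, build the formula of Lemma 4 for $(H,\ell)$ and return the answer of the 3-SAT algorithm.
> 2. Otherwise pick a vertex $v$ of maximum degree $\Delta$. For every candidate $C$ for $v$ with $\sigma(C)\le\ell$, call Solve$(H-C,\ \ell-\sigma(C))$. Accept if and only if some call accepts.

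The *measure* of a call is $\mu=|V(H)|+2\ell\ge0$. Initially $\mu\le6k$, and deleting $C$ lowers the measure by exactly $w(C)$.

The candidates needed in step 2 have weight at most $\mu$. To find them, go through the list of Lemma 3 for each $t$ with $\Delta<t\le\mu$, and keep the entries that are candidates of weight $t$ with $\sigma(C)\le\ell$. The lemma applies because $\Delta\ge r^2\ge4$.

**Correctness.** We use induction on $|V(H)|$. Step 1 is correct by Lemma 4. If a call in step 2 accepts, then $\operatorname{opt}(H)\le\ell$ by (1). Conversely, suppose that $\operatorname{opt}(H)\le\ell$, and let $C$ be the cluster of $v$ in an optimal clustering. By Fact A, $C$ is a candidate. By (1), $\sigma(C)+\operatorname{opt}(H-C)\le\ell$. So the call for $C$ is made, and it accepts.

**Size of the recursion tree.** Put $b=(2r)^{8/r}$. The function $(2x)^{1/x}$ is decreasing for $x\ge2$. Hence for every $t\ge r^2$,
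$$b^{\,t}\ \ge\ (2\sqrt t)^{8\sqrt t}\ \ge\ t^{4\sqrt t}\ \ge\ t^2\cdot t^{3\sqrt t}.\tag{3}$$

We claim that the recursion tree of a call of measure $\mu$ has at most $b^\mu$ leaves. This is clear if the call has no children. Otherwise, by Lemma 3, induction on $\mu$, and (3), the number of leaves is at most
$$\sum_{r^2<t\le\mu}t^{3\sqrt t}\,b^{\,\mu-t}\ \le\ b^\mu\sum_{t\ge2}\frac1{t^2}\ \le\ b^\mu.\tag{4}$$

**Running time.** The whole tree has at most $b^{6k}$ leaves and depth at most $n$, so there are at most $(n+1)b^{6k}$ calls.

A call that executes step 2 lists at most $\sum_{r^2<t\le\mu}t^{3\sqrt t}\le b^{6k}$ sets, by (4), and spends polynomial time on each. A call that executes step 1 has at most $4k$ vertices. By Lemma 4 with $D=r^2$, its formula has at most $c\,r^6k$ clauses, for an absolute integer constant $c$.

Since $T\ge1$ is nondecreasing, the total time is at most
$$b^{12k}\cdot T(c\,r^6k)\cdot n^{O(1)}.$$
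Finally, $b^{12k}=(2r)^{96k/r}=2^{O((k\log r)/r)}$, and no hidden constant depends on $r$ or $T$. This proves Theorem 1. ∎

## 4. Consequences

**Proof of Corollary 2.** For $k<4$, use brute force. Otherwise put $r=\lceil(\log k)^{1/14}\rceil$, so that $2\le r\le k$. The function $f(x)=x\log\log x/\sqrt{\log x}$ is increasing for $x\ge4$, so Theorem 1 applies with $T(m)=2^{a f(m+4)}$ for a suitable constant $a$. The exponent in its running time is
$$O\!\left(\frac{k\log r}{r}+\frac{r^6\,k\log\log k}{\sqrt{\log k}}\right)=O\!\left(\frac{k\log\log k}{(\log k)^{1/14}}\right).\qquad∎$$

**Sparsification.** Without the calls to the 3-SAT algorithm, the procedure reduces $(G,k)$ to a disjunction of at most $(2r)^{48k/r}$ instances. Each is an induced subgraph of $G$ with at most $4k$ vertices, all degrees less than $r^2$, and budget at most $k$. This takes the place of the intermediate sparsification theorem of [7], which produces weighted instances with $O(rk)$ vertices and degree $O(r)$. We neither use nor reprove that weighted statement.

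**Cluster Deletion.** Firbas and Sorge note that their branching does not apply directly when edges may only be deleted. The proof above does. Allow only cliques as clusters, cheap sets and candidates. In Lemma 4, let $x_{uv}$ be the constant *false* for every non-edge $uv$, which forces the resulting clusters to be cliques. All other steps are unchanged, so Theorem 1 and Corollary 2 also hold for Cluster Deletion.

## References

[1] Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon preprint 2610.00577, 2026.

[2] N. Bansal, A. Blum, S. Chawla. Correlation clustering. *Machine Learning* 56 (2004), 89–113.

[3] L. de O. Bastos, L. S. Ochi, F. Protti, A. Subramanian, I. C. Martins, R. G. S. Pinheiro. Efficient algorithms for cluster editing. *Journal of Combinatorial Optimization* 31 (2016), 347–371.

[4] S. Böcker, S. Briesemeister, G. W. Klau. Exact algorithms for cluster editing: evaluation and experiments. *Algorithmica* 60 (2011), 316–334.

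[5] Y. Cao, J. Chen. Cluster editing: kernelization based on edge cuts. *Algorithmica* 64 (2012), 152–169. arXiv:1008.4250.

[6] P. G. Drange, F. Reidl, F. Sánchez Villaamil, S. Sikdar. Fast biclustering by dual parameterization. *Proc. IPEC 2015*.

[7] A. Firbas, M. Sorge. Cluster Editing in subexponential fixed-parameter time. arXiv:2611.27956, 2026.

[8] M. Grötschel, Y. Wakabayashi. A cutting plane algorithm for a clustering problem. *Mathematical Programming* 45 (1989), 59–96.

[9] J. Guo. A more effective linear kernelization for cluster editing. *Theoretical Computer Science* 410 (2009), 718–726.

[10] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[11] OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026.
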